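# Multiplicativity of Schatten Norms for Unital Qubit Channels and Strong Small-Set Expansion for Subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Schatten $p\to r$ norm of a unital qubit channel is multiplicative under tensor product with any completely positive map, for all $1\le p<r\le\infty$. King had proved this for $p=1$ (2002) and for $p\le 2\le r$ (2014). We also determine the reverse norms, with exponents $r<p\le1$, of all tensor powers of the qubit depolarizing channel. Together with Yu's convexity and concavity theorems for the doubly symmetric binary source, these results extend the forward and reverse statements of the Ordentlich–Polyanskiy–Shayevitz conjecture from subsets of the Boolean cube to arbitrary subspaces of $n$ qubits: Hamming balls and spheres attain the extremal exponents at every pair of rates. The proofs use Heinävaara's tracial joint spectral measure to reduce matrix inequalities to two-point inequalities.

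## I. Introduction

Consider the qubit depolarizing channel
$$\Delta_\rho(A)=\rho A+(1-\rho)\frac{\operatorname{tr}A}{2}I .$$
On diagonal matrices it is the noise operator of the doubly symmetric binary source (DSBS) $P_{XY}$ with correlation $\rho$. More generally, a unital qubit channel $\Lambda$ acts by $\Lambda(I+v\cdot\sigma)=I+(Mv)\cdot\sigma$, where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. We call the real $3\times3$ matrix $M$ the *Bloch matrix* of $\Lambda$, and its largest singular value the *correlation* of $\Lambda$.

For a positive semidefinite $d\times d$ matrix $A$, define
$$\|A\|_p=(\operatorname{tr}A^p)^{1/p},\qquad \|A\|_{L^p}=d^{-1/p}\|A\|_p .$$
For $p\le0$ we require $A>0$, and $L^0$ and $L^\infty$ are defined by limits. For a completely positive map $\Phi$ between matrix algebras and $p,r\ge1$, put
$$\|\Phi\|_{p\to r}=\sup_{A\ge0,\,A\ne0}\frac{\|\Phi(A)\|_{L^r}}{\|A\|_{L^p}}.$$
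The supremum over all nonzero matrices has the same value [1], [2]. With $m_p(c)=\|I+c\sigma_3\|_{L^p}$, the forward and reverse two-point constants are
$$\overline C_{p,r}(\rho)=\max_{0\le c\le1}\frac{m_r(\rho c)}{m_p(c)},\qquad \underline C_{p,r}(\rho)=\inf_{0\le c<1}\frac{m_r(\rho c)}{m_p(c)} .$$

We write $\log$ for the base-two logarithm and measure the relative entropy $D(\cdot\|\cdot)$ in bits. For $\rho\in(0,1)$, let $\mathbb D(Q_X,Q_Y)$ be the minimum of $D(Q_{XY}\|P_{XY})$ over couplings of $Q_X$ and $Q_Y$. Let $\varphi(s,t)$ and $\psi(s,t)$ be the minimum and the maximum of $\mathbb D(Q_X,Q_Y)$ subject to $D(Q_X\|P_X)=s$ and $D(Q_Y\|P_Y)=t$. Define
$$\widetilde\varphi(\alpha,\beta)=\min_{s\ge\alpha,\,t\ge\beta}\varphi(s,t),\qquad \varphi_q(s)=\min_{0\le t\le1}\Big\{\widetilde\varphi(s,t)-\frac tq\Big\}\quad(q\ge1).$$
These functions are continuous, and Yu determined their shape.

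**Lemma 1** ([3, Lemma 1, Theorems 1 and 2]). *On $[0,1]^2$, $\widetilde\varphi$ is convex and $\psi$ is concave. In each variable, the difference quotients of $\widetilde\varphi$ lie in $[0,1]$, and those of $\psi$ are at least $1$.*

With the strong small-set expansion theorem [4], [5], Lemma 1 settled a conjecture of Ordentlich, Polyanskiy and Shayevitz [6]. For subsets of $\{0,1\}^n$ of densities $2^{-n\alpha}$ and $2^{-n\beta}$, the $P_{XY}^n$-probability of their product lies between $2^{-n\psi(\alpha,\beta)}$ and $2^{-n\widetilde\varphi(\alpha,\beta)}$, and both exponents are attained.

We ask whether these bounds survive when subsets are replaced by subspaces, which may be highly entangled. The obstacle is tensorization. Classically, $p\to r$ norms are multiplicative by Minkowski's inequality, but for general quantum channels they are not [7]. The following is known.

* Multiplicativity holds for all completely positive maps if $1\le r\le p$ [8].
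* If one factor is a unital qubit channel, it holds for $p=1$ [9], hence for $r=\infty$ by duality, and for $p\le2\le r$ [10]. Fang recently treated depolarizing channels of every dimension, again for $p\le 2\le r$ [11].
* Forward and reverse hypercontractivity of $\Delta_\rho^{\otimes n}$, that is, the cases in which the constant equals $1$, were proved in [12], [10], [13]. See [14], [15] for extensions, and [16] for an improved forward inequality obtained from a nonlinear $2$-log-Sobolev inequality.

Sharp exponents at all rates require the exact constants in the remaining forward ranges $1<p<r<2$ and $2<p<r<\infty$, and in the reverse range. Our main results supply them.

**Theorem 1.** *Let $\Lambda$ be a unital qubit channel with correlation $\rho$, and let $\Phi$ be completely positive. For all $1\le p<r\le\infty$,*
$$\|\Lambda\otimes\Phi\|_{p\to r}=\|\Lambda\|_{p\to r}\|\Phi\|_{p\to r}=\overline C_{p,r}(\rho)\,\|\Phi\|_{p\to r}.$$

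**Theorem 2.** *Let $\rho\in(0,1)$ and $-\infty<r<p\le1$. For every $n$,*
$$\inf_{A>0}\frac{\|\Delta_\rho^{\otimes n}(A)\|_{L^r}}{\|A\|_{L^p}}=\underline C_{p,r}(\rho)^n .$$

**Theorem 3.** *Let $\rho\in(0,1)$, and let $P,Q$ be orthogonal projections on $(\mathbb C^2)^{\otimes n}$ of ranks $2^{n(1-\alpha)}$ and $2^{n(1-\beta)}$. Then*
$$2^{-n\psi(\alpha,\beta)}\le 2^{-n}\operatorname{tr}\big(Q\,\Delta_\rho^{\otimes n}(P)\big)\le2^{-n\widetilde\varphi(\alpha,\beta)}.\tag{1}$$
*The upper bound also holds with $\Delta_\rho$ replaced by any unital qubit channel with correlation $\rho$.*

The middle term in (1) is the probability that two parties who share $n$ depolarized EPR pairs, and who measure $P^{\mathsf T}$ and $Q$, both accept. For diagonal projections it is the probability of a rectangle under the DSBS. Hence concentric Hamming balls attain the upper bound, and antipodal Hamming spheres attain the lower bound, up to factors $2^{o(n)}$.

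We also obtain the quantum form of Polyanskiy's conjecture on hypercontractivity for functions with small support; see [17], [3] for the classical statement. Hamming balls again attain the exponent.

**Corollary 1.** *Let $\Lambda$ be a unital qubit channel with correlation $\rho\in(0,1)$. Let $p,q\ge1$ and $1/q+1/q'=1$. If $0\le\alpha\le1$ and $A\ge0$ has rank at most $2^{n(1-\alpha)}$, then*
$$\|\Lambda^{\otimes n}(A)\|_{L^{q'}}\le 2^{-n\min_{\alpha\le s\le1}\{\varphi_q(s)-s/p\}}\,\|A\|_{L^p}.$$

Sections II–IV contain the proofs. For Theorem 1 we follow King's idea [9] of decomposing $\Lambda$ into phase-damping channels adapted to the input. The new step is to write the output norm as a positive mixture of norms of positive parts along a matrix pencil. Each positive part can be passed through $\Phi$ separately, and Heinävaara's theorem [18] lets us reassemble the pieces without loss.

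For Theorem 2 we prove a quantum version of the nonlinear $p$-log-Sobolev inequalities of Polyanskiy and Samorodnitsky [19], for $p<1$. We then integrate it by Gross's method [20] along the trajectory of a two-point optimizer. Unlike Theorem 1, Theorem 2 does not allow an arbitrary second factor. Non-unital channels and higher local dimensions are not treated here.

## II. Proof of Theorem 1

The equality $\|\Lambda\|_{p\to r}=\overline C_{p,r}(\rho)$ follows from the Bloch representation, since $m_r$ is nondecreasing. Product inputs give the lower bound on $\|\Lambda\otimes\Phi\|_{p\to r}$.

For the upper bound, the case $p\le2\le r$ is [10, Theorem 3]. Passing to adjoints replaces $(p,r)$ by the conjugate pair $(r',p')$ and $M$ by $M^{\mathsf T}$. We may therefore assume
$$1\le p<r<2 .$$

Normalizing the trace does not affect multiplicativity, so in this section we use the unnormalized norms. Scale $\Phi$ so that $\|\Phi(X)\|_r\le\|X\|_p$ for all $X\ge0$. Denote $\widehat\Phi=\mathrm{id}_2\otimes\Phi$ and
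$$N=\max_{0\le c\le1}\frac{\big((1+\rho c)^r+(1-\rho c)^r\big)^{1/r}}{\big((1+c)^p+(1-c)^p\big)^{1/p}} .$$
We must show that $\|(\Lambda\otimes\Phi)(A)\|_r\le N\|A\|_p$ for every $A\ge0$.

For a unit vector $v\in\mathbb R^3$, let $\Lambda_v$ be the phase-damping channel with Bloch matrix $M_v=\rho I+(1-\rho)vv^{\mathsf T}$. In an eigenbasis of $v\cdot\sigma$, it multiplies the off-diagonal entries by $\rho$. Call $v$ *balanced* for $A$ if the two diagonal blocks of $A$ in this basis have the same $p$-norm. We write $W_+$ for the positive part of a Hermitian matrix $W$.

We need four lemmas.

**Lemma 2.** *Let $A\ge0$ and let $Z$ be a Hermitian unitary. Put $B=(A+ZAZ)/2$ and $O=(A-ZAZ)/2$. For each $s\ge1$ there is a finite positive measure $\mu_s$ on $[0,1]$ such that, for all real $x,y$,*
$$\operatorname{tr}(xB+yO)_+^s=\int\big[(x+cy)_+^s+(x-cy)_+^s\big]\,d\mu_s(c).\tag{2}$$
*Moreover,*
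$$\operatorname{tr}(A\ln A-B\ln B)=\int\big[(1+c)\ln(1+c)+(1-c)\ln(1-c)\big]\,d\mu_1(c).\tag{3}$$

**Lemma 3.** *For every Hermitian $W$, $\|(\widehat\Phi(W))_+\|_r\le\|W_+\|_p$.*

**Lemma 4.** *If $v$ is balanced for $A\ge0$, then $\|(\Lambda_v\otimes\Phi)(A)\|_r\le N\|A\|_p$.*

**Lemma 5.** *Let $\mathcal B$ be a subset of the unit sphere of $\mathbb R^3$ that meets every great circle. Let $\mathcal K$ be a convex set of real $3\times3$ matrices that is closed under left multiplication by $SO(3)$ and contains $M_v$ for all $v\in\mathcal B$. Then $\mathcal K$ contains the Bloch matrix of every unital qubit channel with correlation at most $\rho$.*

Fix $A$, and let $\mathcal B$ be its set of balanced vectors. The difference of the $p$-norms of the two diagonal blocks is a continuous odd function of $v$, so $\mathcal B$ meets every great circle.

Let $\mathcal K$ consist of the Bloch matrices of those unital channels $\Lambda'$ for which $\|(\Lambda'\otimes\Phi)(A)\|_r\le N\|A\|_p$. This set is convex. It is closed under left multiplication by rotations, because these correspond to unitary conjugations of the output. Lemmas 4 and 5 now give Theorem 1. It remains to prove the lemmas.

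### A. Proof of Lemma 2

Heinävaara's theorem [18] states the following. For any two Hermitian matrices $B,O$ there is a positive measure $\nu$ on $\mathbb R^2$ such that
$$\operatorname{tr}(Hf)(xB+yO)=\int f(ax+by)\,d\nu(a,b),\qquad (Hf)(z)=\int_0^1\frac{1-t}{t}f(zt)\,dt,\tag{4}$$
for all real $x,y$ and all measurable $f$ with $f(t)/t$ locally integrable.

For $f(t)=t_+^s$ we have $Hf=f/(s(s+1))$. Since $B\pm O\ge0$, taking $(x,y)=(-1,\pm1)$ shows that $\nu$ is concentrated on $\{|b|\le a\}$. Let $\mu_s$ be the image of $\frac12s(s+1)a^s\,d\nu$, restricted to $a>0$, under $c=|b|/a$. Conjugation by $Z$ shows that the left side of (4) is even in $y$. Averaging (4) over $\pm y$ gives (2). In particular, $\mu_s$ has mass $\frac12\operatorname{tr}B^s$.

For $f(t)=t\ln|t|$ we have $(Hf)(z)=\frac12z\ln|z|-\frac34z$. Add the identities (4) at $(1,1)$ and $(1,-1)$, and subtract twice the identity at $(1,0)$. The linear terms and the terms $a\ln a$ cancel, which leaves (3). ∎

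### B. Proof of Lemma 3

Since $\widehat\Phi(W)\le\widehat\Phi(W_+)$, monotonicity of eigenvalues reduces the claim to $W\ge0$.

By Epstein's theorem [21] (see also [22, Theorem 1.1]), the function $Y\mapsto\operatorname{tr}(V^*Y^{1/r}V)^r$ is concave on positive semidefinite matrices for every $V$ and every $r\ge1$. Writing $\widehat\Phi(X)=V^*(X\otimes I)V$, we see that
$$h(Y)=\operatorname{tr}\big(\widehat\Phi(Y^{1/r})\big)^r$$
is concave. It is also invariant under conjugation by $\sigma_3\otimes I$. Hence, if $Y_0,Y_1$ are the diagonal blocks of $W^r$,
$$\|\widehat\Phi(W)\|_r^r=h(W^r)\le h(Y_0\oplus Y_1)=\sum_j\|\Phi(Y_j^{1/r})\|_r^r\le\sum_j\|Y_j\|_{p/r}.$$

The block $Y_j$ has the same nonzero eigenvalues as $W^{r/2}(|j\rangle\langle j|\otimes I)W^{r/2}$, and these two matrices sum to $W^r$. Since $p/r<1$, the functional $\|\cdot\|_{p/r}$ is superadditive on positive semidefinite matrices (the reverse Minkowski inequality). The last sum is therefore at most $\|W^r\|_{p/r}=\|W\|_p^r$. ∎

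### C. Proof of Lemma 4

We start with a scalar identity. For $1<r<2$, all the coefficients $\binom r{2k}$ with $k\ge1$ are positive. Also,
$$\int_0^1\gamma^{2k-r-1}(c-\gamma)_+^r\,d\gamma=\mathrm B(2k-r,r+1)\,c^{2k},\qquad 0\le c\le1,$$
where $\mathrm B$ is the beta function. The binomial series thus gives, for $0\le c\le 1$,
$$(1+c)^r+(1-c)^r=2+\int_0^1w(\gamma)(c-\gamma)_+^r\,d\gamma,\tag{5}$$
with the nonnegative weight
$$w(\gamma)=2\sum_{k\ge1}\binom r{2k}\frac{\gamma^{2k-r-1}}{\mathrm B(2k-r,r+1)}.$$

Let $Z=(v\cdot\sigma)\otimes I$, and let $B,O,\mu_p$ be given by Lemma 2 for $A$. The output is
$$G=(\Lambda_v\otimes\Phi)(A)=\widehat\Phi(B)+\rho\,\widehat\Phi(O),$$
and the two summands are its even and odd parts under conjugation by $(v\cdot\sigma)\otimes I$. Apply Lemma 2 to $G$ with $s=r$, and integrate (5) against the resulting measure. This yields the exact formula
$$\operatorname{tr}G^r=\operatorname{tr}\widehat\Phi(B)^r+\int_0^1w(\gamma)\operatorname{tr}\big(\widehat\Phi(\rho O-\gamma B)\big)_+^r\,d\gamma .\tag{6}$$

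We bound each term by means of the input measure $\mu_p$. Write $B=X_0\oplus X_1$. Since $v$ is balanced, $\|X_0\|_p^p=\|X_1\|_p^p=\mu_p([0,1])$. Hence
$$\operatorname{tr}\widehat\Phi(B)^r\le\|X_0\|_p^r+\|X_1\|_p^r=2\Big(\int1\,d\mu_p\Big)^{r/p}.$$
By Lemma 3 and (2),
$$\operatorname{tr}\big(\widehat\Phi(\rho O-\gamma B)\big)_+^r\le\Big(\int(\rho c-\gamma)_+^p\,d\mu_p(c)\Big)^{r/p}.$$

Insert these bounds in (6). Apply Minkowski's integral inequality with exponent $r/p$, on the measure space formed by $w(\gamma)d\gamma$ and one additional atom of mass $2$. Then (5) and the definition of $N$ give
$$\begin{aligned}
\|G\|_r^p&\le\int\Big(2+\int_0^1w(\gamma)(\rho c-\gamma)_+^r\,d\gamma\Big)^{p/r}d\mu_p(c)\\
&=\int\big((1+\rho c)^r+(1-\rho c)^r\big)^{p/r}d\mu_p(c)\\
&\le N^p\int\big((1+c)^p+(1-c)^p\big)\,d\mu_p(c)=N^p\|A\|_p^p .
\end{aligned}$$
∎

### D. Proof of Lemma 5

Up to left and right multiplication by rotations, a Bloch matrix is diagonal, with entries in the tetrahedron $|\lambda_1\pm\lambda_2|\le1\pm\lambda_3$ [23]. The hypotheses of the lemma are invariant under rotations. So it suffices to treat the vertices of the intersection of this tetrahedron with $[-\rho,\rho]^3$.

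If $\rho\le1/3$, the intersection is the whole cube. Otherwise it is the cube with four disjoint corners cut off. Up to permutations and even sign changes, which are also realized by rotations, the vertices are
$$\operatorname{diag}(\rho,\rho,\lambda),\qquad\lambda=\rho\quad\text{or}\quad\lambda=\max\{-\rho,2\rho-1\}.$$

Choose $v\in\mathcal B$ orthogonal to the third coordinate axis, and then $v'\in\mathcal B$ orthogonal to $v$. In the frame $(v,v',v\times v')$,
$$M_v=\operatorname{diag}(1,\rho,\rho),\qquad M_{v'}=\operatorname{diag}(\rho,1,\rho).$$
For $|k|\le1$, the matrix $R_k=\operatorname{diag}(k,k,1)$ in this frame is a mixture of rotations, so $R_k\mathcal K\subseteq\mathcal K$.

If $\lambda=\rho$, take $k=2\rho/(1+\rho)$. Then $\frac12R_k(M_v+M_{v'})=\rho I$.

If $\lambda=-\rho$ and $\rho\le1/3$, take $k=2\rho/(1-\rho)\le1$. Then
$$\tfrac12(R_kM_v+R_{-k}M_{v'})=\rho\operatorname{diag}(1,-1,1).$$
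Both this matrix and the vertex are $\rho$ times an orthogonal matrix of determinant $-1$. They therefore differ by a left rotation.

Finally, let $\lambda=2\rho-1$ and $\rho\ge1/3$. Identify $v^\perp$ with $\mathbb C$, with $v'$ as the real unit. Denote by $[t;a,b]$ the map that sends $v$ to $tv$ and $z\in\mathbb C$ to $az+b\bar z$. After a left rotation about $v$, the vertex is
$$\Big[\rho;\ \frac{3\rho-1}{2}\zeta,\ \frac{1-\rho}2\Big]\qquad\text{for some }|\zeta|=1.$$
Mixing left rotations of $M_v$ about $v$ shows that $[1;a,0]\in\mathcal K$ for $|a|\le\rho$. A left rotation of $M_{v'}$ by the angle $\pi$ about $v'$ shows that $[-\rho;\frac{1-\rho}2,\frac{1+\rho}2]\in\mathcal K$. The mixture of these two matrices with weights $\frac{2\rho}{1+\rho}$ and $\frac{1-\rho}{1+\rho}$ is
$$\Big[\rho;\ \frac{4\rho a+(1-\rho)^2}{2(1+\rho)},\ \frac{1-\rho}2\Big].$$
As $a$ varies, the middle entry takes every complex value of modulus at most
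$$\frac{4\rho^2-(1-\rho)^2}{2(1+\rho)}=\frac{3\rho-1}{2}.$$
Hence the vertex belongs to $\mathcal K$. ∎

## III. Proof of Theorem 2

Product inputs show that the infimum is at most $\underline C_{p,r}(\rho)^n$. For the opposite inequality we may assume $p<1$. The case $p=1$ then follows by letting $p\uparrow1$, since $\underline C_{p,r}\ge\underline C_{1,r}$.

Let $S(\omega)=-\operatorname{tr}\omega\ln\omega$. For $\theta\ge0$, define
$$\delta(x)=x\tanh x-\ln\cosh x,\qquad e_p(\theta)=\frac12\Big(\frac{\cosh((2-p)\theta)}{\cosh(p\theta)}-1\Big).$$
With $c=\tanh x$, we have $2\delta(x)=(1+c)\ln(1+c)+(1-c)\ln(1-c)$.

For $p<1$ with $p\ne0$, define $b_p$ on $[0,\ln2)$ by $b_p(\delta(p\theta))=e_p(\theta)$. Differentiation gives
$$b_p'(\delta(p\theta))=\frac{\kappa_p(\theta)}{p^2},\qquad\kappa_p(\theta)=\frac{(1-p)\sinh2\theta+\sinh(2(1-p)\theta)}{2\theta},\tag{7}$$
where $\kappa_p(0)=2(1-p)$. The function $\kappa_p$ is positive and increasing. Hence $b_p$ is increasing and convex, with $b_p(0)=0$.

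The main ingredient is the following log-Sobolev inequality. Here $\sigma_a^{(i)}$ denotes $\sigma_a$ acting on qubit $i$.

**Lemma 6.** *Let $p<1$ and $p\neq0$. For every state $\omega>0$ on $n$ qubits,*
$$\mathcal E_p(\omega):=\frac14\sum_{i=1}^n\sum_{a=1}^3\Big(\operatorname{tr}\big(\omega^{1-1/p}\sigma_a^{(i)}\omega^{1/p}\sigma_a^{(i)}\big)-1\Big)\ge n\,b_p\Big(\ln2-\frac{S(\omega)}n\Big).$$

We first deduce the theorem. Put $T=\ln(1/\rho)$ and $A_t=\Delta_{e^{-t}}^{\otimes n}(A)$, so that
$$\frac{d}{dt}A_t=\frac14\sum_{i,a}\big(\sigma_a^{(i)}A_t\sigma_a^{(i)}-A_t\big).$$
For a smooth function $p(t)<1$, let $y(t)=\ln\|A_t\|_{L^{p(t)}}$ and $\omega_t=A_t^{p(t)}/\operatorname{tr}A_t^{p(t)}$. The function $y$ is smooth, and wherever $p(t)\ne0$,
$$y'(t)=\frac{p'(t)}{p(t)^2}\big(n\ln2-S(\omega_t)\big)+\mathcal E_{p(t)}(\omega_t).\tag{8}$$

Suppose that $p(t)$ and $\theta(t)\ge0$ satisfy
$$\tanh\theta(t)=e^{-t}\tanh\theta(0),\qquad p'(t)=-\kappa_{p(t)}(\theta(t)),\qquad p(0)=p.\tag{9}$$
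By (7), the convex function $x\mapsto b_{p(t)}(x)+p'(t)x/p(t)^2$ is minimized at $x=\delta(p(t)\theta(t))$. Lemma 6 therefore gives
$$\frac{y'(t)}n\ge\frac{p'(t)}{p(t)^2}\,\delta(p(t)\theta(t))+e_{p(t)}(\theta(t))=\frac d{dt}\ln m_{p(t)}(\tanh\theta(t)).$$
The last equality is (8) for the one-qubit matrix $I+\tanh\theta(t)\,\sigma_3$. The function $p(t)$ is strictly decreasing, so it vanishes at most once. Integrating, with $c=\tanh\theta(0)$, we get
$$\|A_T\|_{L^{p(T)}}\ge\Big(\frac{m_{p(T)}(\rho c)}{m_p(c)}\Big)^n\|A\|_{L^p}.\tag{10}$$

It remains to choose the path. Let $s_0=1-p$ and $s_1=1-r$.

If $\rho^2s_1\le s_0$, take $\theta\equiv0$ and $p(t)=1-s_0e^{2t}$. Then $p(T)\le r$, so (10) gives $\|A_T\|_{L^r}\ge\|A\|_{L^p}$. This suffices because $\underline C_{p,r}\le1$.

If $\rho^2s_1>s_0$, the function
$$x\mapsto\rho\tanh\big(s_1\operatorname{artanh}(\rho\tanh x)\big)-\tanh(s_0x)$$
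is positive for small $x>0$ and negative for large $x$. Let $\theta(0)>0$ be a zero, and define $\theta(t)$ by the first equation in (9). Set
$$\tanh\eta(t)=e^t\tanh(s_0\theta(0)),\qquad p(t)=1-\frac{\eta(t)}{\theta(t)} .$$
By the choice of $\theta(0)$, the function $\eta$ is well defined on $[0,T]$ and $\eta(T)=s_1\theta(T)$. Thus $p(T)=r$. The identities $\eta'=\frac12\sinh2\eta$ and $\theta'=-\frac12\sinh2\theta$ give the differential equation in (9). Now (10) proves Theorem 2.

To prove Lemma 6, put $u=\max\{1/p,\,1-1/p\}>1$, and denote
$$\widetilde Q_u(\xi\|\omega)=\operatorname{tr}\Big(\omega^{\frac{1-u}{2u}}\,\xi\,\omega^{\frac{1-u}{2u}}\Big)^u,\qquad J(\omega,L)=S\Big(\frac{\omega+L\omega L}2\Big)-S(\omega).$$
We use two further lemmas. The second allows a different Pauli frame for each outcome of a measurement.

**Lemma 7.** *For every state $\omega>0$ and every Hermitian unitary $L$,*
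$$\widetilde Q_u(L\omega L\|\omega)\ge1+2b_p(J(\omega,L)).$$

**Lemma 8.** *Let $\omega>0$ be a state on $n$ qubits. Fix $i$ and an orthonormal basis $(f_w)$ of the first $i-1$ qubits. Put $V_w=\langle f_w|\otimes I$ and $\omega_w=V_w\omega V_w^*$. For each $w$, let $(v_{w,a})_{a=1}^3$ be any orthonormal basis of $\mathbb R^3$, and let $L_{w,a}=v_{w,a}\cdot\sigma^{(i)}$. Then*
$$\sum_{w,a}\widetilde Q_u(L_{w,a}\omega_wL_{w,a}\|\omega_w)\le\sum_a\operatorname{tr}\big(\omega^{1-u}\sigma_a^{(i)}\omega^u\sigma_a^{(i)}\big).\tag{11}$$

### A. Proof of Lemma 6

Measure the qubits in order, choosing the bases adaptively. Given the outcomes $w$ on the first $i-1$ qubits, let $\hat\omega_w>0$ be the normalized state of the remaining qubits.

Choose an orthonormal frame whose first two vectors are orthogonal to the Bloch vector of qubit $i$ in $\hat\omega_w$. Label these two so that
$$J_w:=J(\hat\omega_w,L_{w,1})\le J(\hat\omega_w,L_{w,2}),$$
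and measure $L_{w,1}$. Its two outcomes are equally likely. Hence
$$J_w=\ln2+\tfrac12S(\hat\omega_{w0})+\tfrac12S(\hat\omega_{w1})-S(\hat\omega_w).$$
Writing $\mathbb E_i$ for the uniform average over $w\in\{0,1\}^{i-1}$, we obtain by telescoping
$$\sum_{i=1}^n\mathbb E_iJ_w=n\ln2-S(\omega).\tag{12}$$

Apply Lemma 8 to the basis produced by the first $i-1$ measurements. The quantity $\widetilde Q_u$ is jointly homogeneous of degree one, so Lemma 7 applies after normalization. The directions $a=1,2$ each contribute at least $1+2b_p(J_w)$, and the direction $a=3$ contributes at least $1$. The trace on the right side of (11) is unchanged when $u$ is replaced by $1-u$. Consequently,
$$\mathcal E_p(\omega)\ge\sum_{i=1}^n\mathbb E_i\,b_p(J_w).$$
Jensen's inequality and (12) finish the proof. ∎

### B. Proof of Lemma 7

We compare both sides with
$$\mathcal I=u(u-1)\int_0^\infty\gamma^{u-2}\operatorname{tr}(\xi-\gamma\omega)_+\,d\gamma,\qquad\xi=L\omega L .$$
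Such integrals were introduced by Hirche and Tomamichel [24], following Frenkel [25].

Apply Lemma 2 with $A=\omega$, $Z=L$ and $s=1$. Then $2\mu_1$ is a probability measure. Use (2) together with
$$u(u-1)\int_0^\infty\gamma^{u-2}(a-\gamma b)_+\,d\gamma=a^ub^{1-u}.$$
Since $\mathcal I$ is finite, $\mu_1$ has no mass at $c=1$. With $c=\tanh x$ and $2u-1=(2-p)/|p|$, we obtain
$$\mathcal I=\int\frac{\cosh((2u-1)x)}{\cosh x}\,2\,d\mu_1=\int\big(1+2b_p(\delta(x))\big)\,2\,d\mu_1 .$$
By (3), $J(\omega,L)=\int\delta(x)\,2\,d\mu_1$. Convexity of $b_p$ gives $\mathcal I\ge1+2b_p(J(\omega,L))$.

It remains to show that $\mathcal I\le\widetilde Q_u(\xi\|\omega)$. This comparison is due to Liu, Hirche and Cheng [26]; we include a proof. Let $K_t=(\omega+t)^{-1/2}\xi(\omega+t)^{-1/2}$. By Sylvester's law of inertia,
$$\operatorname{tr}(\xi-\gamma\omega)_+=\gamma\int_0^\infty\#\{\text{eigenvalues of }K_t\text{ exceeding }\gamma\}\,dt .$$
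Thus $\mathcal I=(u-1)\int_0^\infty\operatorname{tr}K_t^u\,dt$. Write $K_t=k_t\widetilde\xi k_t$, where
$$\widetilde\xi=\omega^{\frac{1-u}{2u}}\xi\,\omega^{\frac{1-u}{2u}},\qquad k_t=\omega^{\frac{u-1}{2u}}(\omega+t)^{-1/2}.$$
The Araki–Lieb–Thirring inequality [27] gives $\operatorname{tr}K_t^u\le\operatorname{tr}(k_t^{2u}\widetilde\xi^{\,u})$. Since $(u-1)\int_0^\infty k_t^{2u}\,dt=I$, it follows that $\mathcal I\le\operatorname{tr}\widetilde\xi^{\,u}=\widetilde Q_u(\xi\|\omega)$. ∎

### C. Proof of Lemma 8

We use complex interpolation, in the spirit of Beigi's proof of data processing for $\widetilde Q_u$ [28]. Consider
$$F(z)=\bigoplus_{w,a}\ \omega_w^{-(1-z)/2}\,V_w\,\omega^{(1-uz)/2}\,L_{w,a}\,\omega^{uz/2}.$$
This function is analytic and bounded on $0\le\operatorname{Re}z\le1$.

On $\operatorname{Re}z=0$, each block is a product of unitaries and the coisometry $\omega_w^{-1/2}V_w\omega^{1/2}$. Hence $\|F(z)\|_\infty=1$.

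On $z=1+\mathrm it$, with the unitary $U=\omega^{-\mathrm iut/2}$,
$$\|F(z)\|_2^2=\sum_w\sum_a\big\|V_wU\omega^{(1-u)/2}L_{w,a}\,\omega^{u/2}\big\|_2^2 .$$
For fixed $w$, the inner sum is the trace of a quadratic form on $\mathbb R^3$. It does not depend on the frame, so we may replace $L_{w,a}$ by $\sigma_a^{(i)}$. Since $\sum_wV_w^*V_w=I$, the total equals the right side of (11), which we denote by $R$.

The three-lines theorem for Schatten norms gives $\|F(1/u)\|_{2u}^{2u}\le R$. At $z=1/u$ the blocks are $\omega_w^{(1-u)/(2u)}V_wL_{w,a}\omega^{1/2}$. Moreover, $V_wL_{w,a}=L_{w,a}V_w$, because $V_w$ acts trivially on qubit $i$. Therefore $\|F(1/u)\|_{2u}^{2u}$ is the left side of (11). ∎

## IV. Proof of Theorem 3

Denote
$$E=-\frac1n\log\Big(2^{-n}\operatorname{tr}\big(Q\,\Lambda^{\otimes n}(P)\big)\Big).$$
We show that $E\ge\widetilde\varphi(\alpha,\beta)$ for every unital $\Lambda$ with correlation $\rho$, and that $E\le\psi(\alpha,\beta)$ for $\Lambda=\Delta_\rho$. The passage between two-point constants and relative entropies is the standard duality used in [4], [5]. Norms of functions on $\{0,1\}$ are taken under the uniform measure.

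### A. The Forward Bound

Let $\lambda,\mu\in[0,1]$, $p=1/\lambda$ and $r=1/(1-\mu)$. Then $\|\Lambda^{\otimes n}\|_{p\to r}=\overline C_{p,r}(\rho)^n$. For $p<r$ this follows from Theorem 1 by induction. For $r\le p$ both sides equal $1$, since $\Lambda$ is a mixture of unitary conjugations.

For positive functions $f,g$ on $\{0,1\}$, let $Q_{XY}$ be proportional to $P_{XY}fg$. The Gibbs variational principle gives
$$-\log\frac{\mathbb E f(X)g(Y)}{\|f\|_{1/\lambda}\|g\|_{1/\mu}}\ge D(Q_{XY}\|P_{XY})-\lambda D(Q_X\|P_X)-\mu D(Q_Y\|P_Y).$$
The supremum of the ratio on the left is $\overline C_{p,r}(\rho)$. Hence
$$-\log\overline C_{p,r}(\rho)\ge\min_{s,t}\{\widetilde\varphi(s,t)-\lambda s-\mu t\}.\tag{13}$$
By Hölder's inequality,
$$E\ge\lambda\alpha+\mu\beta+\min_{s,t}\{\widetilde\varphi(s,t)-\lambda s-\mu t\}.$$

By Lemma 1 and continuity, $\widetilde\varphi$ is the supremum of its supporting planes at interior points, and their slopes lie in $[0,1]^2$. Optimizing over $(\lambda,\mu)$ gives $E\ge\widetilde\varphi(\alpha,\beta)$.

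### B. The Reverse Bound

Let $\lambda,\mu>1$, $p=1/\lambda\in(0,1)$ and $r=1/(1-\mu)<0$. For $G>0$, Jensen's inequality gives
$$\frac{\operatorname{tr}QG}{\operatorname{tr}Q}\ge\Big(\frac{\operatorname{tr}QG^r}{\operatorname{tr}Q}\Big)^{1/r}\ge\Big(\frac{\operatorname{tr}G^r}{\operatorname{tr}Q}\Big)^{1/r}.$$
That is, $2^{-n}\operatorname{tr}QG\ge2^{-n\mu\beta}\|G\|_{L^r}$. Take $G=\Delta_\rho^{\otimes n}(P+\varepsilon I)$, apply Theorem 2, and let $\varepsilon\downarrow0$. This yields
$$E\le\lambda\alpha+\mu\beta-\log\underline C_{p,r}(\rho).$$

By the reverse Hölder inequality, $\underline C_{p,r}(\rho)$ is the infimum of $\mathbb Ef(X)g(Y)/(\|f\|_{1/\lambda}\|g\|_{1/\mu})$ over positive $f,g$. Given such $f,g$, let $Q_X\propto f^{1/\lambda}$ and $Q_Y\propto g^{1/\mu}$. Jensen's inequality under an optimal coupling of these laws shows that
$$-\log\frac{\mathbb Ef(X)g(Y)}{\|f\|_{1/\lambda}\|g\|_{1/\mu}}\le\mathbb D(Q_X,Q_Y)-\lambda D(Q_X\|P_X)-\mu D(Q_Y\|P_Y).$$
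Therefore
$$E\le\lambda\alpha+\mu\beta+\max_{s,t}\{\psi(s,t)-\lambda s-\mu t\}.$$

By continuity this holds for all $\lambda,\mu\ge1$. By Lemma 1, $\psi$ is the infimum of its supporting planes at interior points, and their slopes lie in $[1,\infty)^2$. Hence $E\le\psi(\alpha,\beta)$, which proves Theorem 3. ∎

### C. Proof of Corollary 1

For $\lambda\in[1/p,1]$, Hölder's inequality and the rank assumption give
$$\|A\|_{L^{1/\lambda}}\le2^{-n\alpha(\lambda-1/p)}\|A\|_{L^p}.$$
Combining this with the norm identity of Section IV-A and (13), with $\mu=1/q$, we obtain
$$\|\Lambda^{\otimes n}(A)\|_{L^{q'}}\le2^{-n\Gamma(\lambda)}\|A\|_{L^p},\qquad\Gamma(\lambda)=\min_{0\le s\le1}\{\varphi_q(s)-\lambda s\}+\alpha\Big(\lambda-\frac1p\Big).$$

By Lemma 1, $\varphi_q$ is convex and has a subgradient $\lambda_0\in[0,1]$ at $\alpha$. If $\lambda_0\ge1/p$, then $\Gamma(\lambda_0)=\varphi_q(\alpha)-\alpha/p$. If $\lambda_0<1/p$, then $\varphi_q(s)-s/p$ attains its minimum over $[0,1]$ at some $s\ge\alpha$, and this minimum is $\Gamma(1/p)$. In both cases the exponent is at least $\min_{s\ge\alpha}\{\varphi_q(s)-s/p\}$. ∎
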